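\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\wh}{\widehat}
\newcommand{\Ek}{{\mathcal E}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Disc}{Disc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lacunary averages over Bernoulli convolutions]
{The lacunary maximal theorem for algebraic non-Pisot Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a homogeneous self-similar measure on the line with ratio
$1/\theta$, where $\theta$ is algebraic but not a Pisot number. We prove that
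the maximal operator over the dyadic dilates of $\mu$ is bounded on $L^2$, and
that $\mu$ differentiates $L^2$ along dyadic scales. This includes all Salem
numbers $\theta$, for which the known Fourier decay is only of $\log^*$ type.
The reason is that every positive power of $|\wh\mu|$ is uniformly summable
along geometric progressions with a given rational ratio. For Bernoulli
convolutions with algebraic $\theta\ne2$, the corresponding square function
estimate and pointwise ergodic theorem hold if and only if $\theta$ is not
Pisot. We also show, for every algebraic $\theta$ and apart from an obvious
exception, that $\mu$-typical numbers are normal in every base with discrepancy
$N^{-1/2+o(1)}$ or smaller.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mu$ be a compactly supported probability measure on $\R$, and put
\[
A_rf(x):=\int f(x+ry)\,d\mu(y),\qquad
\wh\mu(t):=\int e^{2\pi ity}\,d\mu(y).
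\]
Aversa and Preiss asked whether a singular measure can differentiate $L^p$,
that is, whether $A_rf\to f$ a.e.\ as $r\to0$. \L aba and Pramanik \cite{LP}
showed that certain random Cantor measures do. The problem for specific
measures, and for self-similar ones in particular, is recorded as open in
\cite{La}.

This paper is concerned with the lacunary form of the problem, in which $r$
runs through the powers of a fixed $a>1$. The relevant operator is
\[
M_af:=\sup_{k\in\Z}|A_{a^k}f|.
\]
By a theorem of Duoandikoetxea and Rubio de Francia \cite{DR}, it is bounded on
$L^p$, $p>1$, whenever $\wh\mu$ has power decay. On $L^2$ their square function
argument needs only
\begin{equation}\label{logdecay}
\wh\mu(t)=O\bigl((\log|t|)^{-\gamma}\bigr)
\end{equation}
with some $\gamma>\frac12$.

Let $\theta>1$, and let $X_0,X_1,\dots$ be independent, identically distributed,
non-constant real random variables taking finitely many values. The
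distribution of $\sum_{j\ge0}X_j\theta^{-j}$ will be called a
\emph{$\theta$-self-similar measure}. This class is closed under translations
and dilations, and no separation condition is imposed. If $X_j=\pm1$ with equal
probabilities, we get the Bernoulli convolution $\mu_\theta$, which for
$\theta>2$ is the Cantor measure with ratio $1/\theta$.

An algebraic integer $\theta>1$ is a \emph{Pisot number} if its other
conjugates lie in the open unit disc. It is a \emph{Salem number} if they lie in
the closed disc and at least one is on the boundary. By the theorem of Erd\H os
and Salem \cite{Er,Sa}, for $\theta\neq2$ one has $\wh{\mu_\theta}(t)\to0$ exactly
when $\theta$ is not Pisot. For rational non-integer $\theta$, and for algebraic
integers that are neither Pisot nor Salem, (\ref{logdecay}) is proved in
\cite{Ke,BS} with some $\gamma(\theta)>0$. For Salem numbers the first rate of
any kind was obtained only recently, by Marshall-Maldonado and Solomyak
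\cite{MS}. It is expressed in terms of $\log^*t$, the number of logarithms
needed to bring $t$ below $1$, and so falls far short of (\ref{logdecay}).

\begin{thm}\label{thm:max}
Let $\theta>1$ be an algebraic number which is not Pisot, let $\mu$ be
$\theta$-self-similar, and let $a>1$ be rational. Then $M_a$ is bounded on
$L^p(\R)$ for $2\le p\le\infty$, and $A_{a^{-k}}f\to f$ a.e.\ as $k\to+\infty$ for
every $f\in L^2_{\rm loc}(\R)$.
\end{thm}

\begin{rmk}
We do not solve the problem for a continuous parameter $r$, and
Theorem~\ref{thm:max} does not cover the middle-third Cantor measure. For Cantor
measures with integer digits in an integer base $\theta$, differentiation along
the scales $\theta^{-k}$ is proved by Brokering Pinilla, Iosevich and Krause
\cite{BIK}. There the scales are those of the self-similarity, whereas ours
need not be related to $\theta$.
\end{rmk}

Theorem~\ref{thm:max} is a consequence of the following estimate.

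\begin{thm}\label{thm:sum}
Let $\theta>1$ be algebraic, $\mu$ be $\theta$-self-similar, $a>1$ be rational,
and $\e>0$.
\begin{enumerate}
\item[(i)] If $\theta$ is not Pisot, then
\[
\sup_{|t|\ge1}\ \sum_{k=0}^\infty|\wh\mu(a^kt)|^\e<\infty .
\]
\item[(ii)] If $\theta$ is Pisot and $\log a/\log\theta\notin\Q$, then
\[
\sup_{|t|\ge1}\ \sum_{k=0}^N|\wh\mu(a^kt)|^\e=O(\log N),\qquad N\ge2.
\]
\end{enumerate}
\end{thm}

Pisot numbers have to be excluded in (i). In fact, for algebraic parameters
the Erd\H os--Salem theorem has a pointwise counterpart. Put
$H_rf(x):=\int_0^1f(x+ry)\,dy$.

\begin{thm}\label{thm:iff}
Let $\theta>1$ be algebraic, $\theta\neq2$, let $\mu=\mu_\theta$, and let $a>1$
be rational. The following are equivalent.
\begin{enumerate}
\item[(a)] $\theta$ is not a Pisot number.
\item[(b)] There is $C$ such that
$\sum_{k\in\Z}\|A_{a^k}f-H_{a^k}f\|_2^2\le C\|f\|_2^2$ for all $f\in L^2(\R)$.
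\item[(c)] For every ergodic measure-preserving flow $(T_t)$ on a standard
probability space and every square integrable $f$,
\[
\lim_{k\to+\infty}\int f(T_{a^ky}x)\,d\mu(y)=\int f\quad\text{for a.e. }x.
\]
\end{enumerate}
\end{thm}

Our last result concerns normal numbers. Cassels \cite{Ca} and Schmidt
\cite{Sc} proved that typical points of the middle-third Cantor set are normal
in base $2$. This has been extended to general self-similar measures by ergodic
methods, see \cite{HS,ARW,BKPW}. In particular, \cite{ARW} covers every
self-similar measure with $\wh\mu(t)\to0$, but gives no rate of equidistribution
in that generality. For algebraic ratios we obtain the same exponent as for
Lebesgue measure. Let $\Disc_N(x)$ be the discrepancy of $ax,a^2x,\dots,a^Nx$
modulo $1$.

\begin{thm}\label{thm:disc}
Let $\theta>1$ be algebraic, $\mu$ be $\theta$-self-similar, and $a\ge2$ be an
integer. Exclude the case in which $\theta$ is an integer and
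$\log a/\log\theta\in\Q$. Then
\[
\Disc_N(x)=O\bigl(N^{-1/2}(\log N)^4\bigr)\quad\text{for $\mu$-a.e. }x.
\]
\end{thm}

In the excluded case the support of $\mu$ may contain no number normal in
base~$a$.

\section{Proof of summability: the non-Salem case}\label{sec2}

Most of the paper is devoted to Theorem~\ref{thm:sum}. Following Pisot and
Salem, we study the integers nearest to $y\theta^{-j}$ and the indices at which
they fail to satisfy the linear recurrence of $\theta$. In this section we use
the Subspace Theorem to show that there are many such indices when $\theta$ is
neither Pisot nor Salem. The main argument, for Pisot and Salem numbers, is in
Section~\ref{sec3}. The other theorems are deduced in Section~\ref{sec4}.

Unless stated otherwise, positive constants $c,C$ and implied constants depend
only on $\theta$, $\mu$ and $a$. Let $P(x)=\sum_{i=0}^mp_ix^i\in\Z[x]$ be the
minimal polynomial of $\theta$, and put $L=\sum|p_i|$ and
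$\kappa=\theta P'(\theta)\ne0$. For $y\ge1$ and $j\in\Z$ write
\[
y\theta^{-j}=K_j+\de_j,\qquad K_j\in\Z,\quad -\tfrac12\le\de_j<\tfrac12,
\]
and let
\[
E(y):=\sum_{j\ge0}\de_j^2,\qquad h(y):=\lfloor\log_\theta y\rfloor .
\]
Choose $\Delta>0$ with $\Pr(X_0-X_1=\Delta)>0$. Since
\[
|\mathbb E\,e^{2\pi itX_0}|^2=1-2\,\mathbb E\sin^2\pi t(X_0-X_1)
\le1-c\sin^2\pi\Delta t,
\]
the product formula for $\wh\mu$ gives
\begin{equation}\label{fourier}
|\wh\mu(t)|\le\exp\bigl(-cE(\Delta|t|)\bigr),\qquad \Delta|t|\ge1.
\end{equation}

Next, define the integers
\[
b_j=b_j(y):=\sum_{i=0}^mp_iK_{j-i}=-\sum_{i=0}^mp_i\de_{j-i}.
\]
We have $|b_j|\le L$, and $b_j=0$ for $j>h(y)+C$. An index $j\ge0$ with $b_j\ne0$
will be called a \emph{break} of $y$, and $h(y)-j$ will be called its
\emph{depth}. Let $B(y)$ be the set of breaks. If $b_j\neq0$, then
$|\de_{j-i}|\ge1/L$ for some $0\le i\le m$, whence
\begin{equation}\label{breaks}
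\#B(y)\le C(1+E(y)).
\end{equation}
The breaks provide an expansion of $\kappa y$ in base $\theta$. Put
\[
S_n(y):=\sum_{j\ge n}b_j\theta^j,\qquad \lambda_n:=\theta^{-n}S_n(y).
\]

\begin{lemma}\label{lem:exp}
For every $n\ge0$, the number $\lambda_n$ is a polynomial in $\theta$ of degree
less than $m$ with integer coefficients, and
\begin{equation}\label{expansion}
S_n(y)=\kappa y+O(\theta^n).
\end{equation}
For every complex embedding $\sigma$ of $\Q(\theta)$ other than the identity,
\begin{equation}\label{conj}
|\sigma(\lambda_n)|\le C\max_{n-m\le l<n}|\de_l| .
\end{equation}
\end{lemma}

\begin{proof}
We have $S_n(y)=\sum_ip_i\theta^i\sum_{l\ge n-i}K_l\theta^l$, and the terms with
$l\ge n$ cancel because $P(\theta)=0$. Thus $\lambda_n=Q_n(\theta)$, where
\[
Q_n(x)=\sum_{i=1}^m\sum_{u=0}^{i-1}p_iK_{n-i+u}\,x^u .
\]
Substituting $K_l=y\theta^{-l}-\de_l$, we get
\[
Q_n(x)=y\theta^{1-n}\frac{P(x)}{x-\theta}
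-\sum_{i=1}^m\sum_{u=0}^{i-1}p_i\de_{n-i+u}\,x^u .
\]
It remains to evaluate this polynomial at the roots of $P$.
\end{proof}

For a place $v$ of a number field $F$, let $|\cdot|_v$ be the absolute value
normalized as usual for the product formula, so that it is the ordinary one at
real places. We need the following form of the Subspace Theorem.

\begin{thm}[Evertse {\cite[Theorem 2]{Ev}}]\label{thm:ev}
Let $S$ be a finite set of places of $F$ containing the infinite ones, let
$v_0\in S$, $r\ge0$ and $\eta>0$. There is $c=c(F,S,r,\eta)>0$ such that, for all
algebraic integers $x_0,\dots,x_r\in F$ with no vanishing non-empty subsum,
\[
|x_0+\dots+x_r|_{v_0}\prod_{i=0}^r\prod_{v\in S}|x_i|_v
\ge c\,X^{-\eta}\max_i|x_i|_{v_0},
\]
where $X$ is the largest modulus of a conjugate of one of the $x_i$.
\end{thm}

(For $r=0$ this follows from the product formula.)

\begin{prop}\label{prop:super}
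If $\theta$ is algebraic and neither Pisot nor Salem, then
$E(y)/\log h(y)\to\infty$ as $y\to\infty$.
\end{prop}

\begin{proof}
The field $F=\Q(\theta)$ has a place $v_0$, different from that of the identity
embedding, with $\rho:=|\theta|_{v_0}>1$. Indeed, there is such a finite place
if $\theta$ is not an algebraic integer, and such an infinite place otherwise.
Take a positive integer $q$ such that $q\theta$ and $q/\theta$ are algebraic
integers. Let $S$ consist of the infinite places and those dividing $q$. Then
$q$ and $\theta$ are $S$-units, and $v_0\in S$. By Lemma~\ref{lem:exp},
\begin{equation}\label{otherplaces}
|\lambda_n|_v\le C\quad\text{for all $v\in S$ except the identity place}.
\end{equation}

We claim that there is an integer $T\ge1$ with the following property. For
every $R$ there is $s(R)$ such that, if $s\ge s(R)$ is an integer and
$(T+1)s\le h(y)$, then $y$ has more than $R$ breaks with depth in $(s,(T+1)s]$.
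Applied to consecutive intervals of this form, together with (\ref{breaks}),
the claim proves the proposition.

Suppose there are at most $R$ such breaks. With $n=h(y)-s$ and $N=Ts$ we have
\begin{equation}\label{unitsum}
\lambda_n+\sum_{i=1}^Nb_{n-i}\theta^{-i}=\theta^{-N}\lambda_{n-N}.
\end{equation}
Delete vanishing subsums from the left-hand side until none is left. By
(\ref{expansion}), $|\lambda_n|\asymp\theta^s$ for large $s$, while the other terms
have bounded total modulus. So $\lambda_n$ is never deleted, and at most $R$
other terms remain.

After multiplication by the $S$-unit $q^{N+m}$, the terms become algebraic
integers whose conjugates are at most $e^{C_1N}$ in modulus, with $C_1$
independent of $T$ and $R$. Apply Theorem~\ref{thm:ev} with
$\eta=(\log\rho)/(2C_1)$. The factor $|q^{N+m}|_{v_0}$ cancels. By
(\ref{otherplaces}), the sum (\ref{unitsum}) has $v_0$-adic size at most
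$C\rho^{-N}$, and
\[
\prod_{v\in S}|\lambda_n|_v\le C\theta^s|\lambda_n|_{v_0},\qquad
\prod_{v\in S}|b_{n-i}\theta^{-i}|_v\le C .
\]
We obtain $\theta^s\rho^{-N}\ge c(R)\rho^{-N/2}$. If $T$ is chosen so that
$\rho^{T/2}\ge\theta^2$, this bounds $s$ in terms of $R$, as claimed.
\end{proof}

By (\ref{fourier}), it follows that (\ref{logdecay}) holds for every $\gamma$.
This proves Theorem~\ref{thm:sum}~(i) unless $\theta$ is a Salem number.

\section{Proof of summability: the Pisot and Salem cases}\label{sec3}

In this section $\theta$ is a Pisot or Salem number and
$\log a/\log\theta\notin\Q$. For a Salem number the latter condition is automatic,
since none of its positive powers is rational. The key estimate is the
following.

\begin{prop}\label{prop:count}
For all $\xi\ge1$, $K\ge1$ and integers $w\ge2$,
\[
\#\{k\in[K,2K]\cap\Z:\ \#B(a^k\xi)\le w\}\le\exp\bigl(C\sqrt w\,\log w\bigr).
\]
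\end{prop}

It matters that the bound is subexponential in $w$, because the constant in
(\ref{fourier}) may be small. Here is the plan. If there are $N$ such exponents
$k$, then a comparison of two distant ones produces about $\log N/\log w$ well
separated clusters of breaks. Multiplication by a relatively small power of $a$
acts on each cluster separately. For most nearby exponents it turns each of
them into at least about $\log N/\log w$ breaks. The two lower bounds multiply.

The grouping of exceptional indices into clusters, separated by long stretches
on which the recurrence holds exactly, was used for Pisot numbers by Sidorov and
Solomyak \cite[Sections 2 and 3]{SS}. The comparison of distant exponents is
Stewart's argument \cite{St}, the quantitative form of a theorem of Senge and
Straus \cite{SeS}; see also \cite{Ng}.

Let $\hgt$ denote the absolute logarithmic height. We use Baker's theorem in
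the following form, see \cite{Ma}. If $\alpha_1,\alpha_2,\alpha_3\in\Q(\theta)$
are non-zero, $n_1,n_2,n_3$ are integers of modulus at most $Z$, where $Z\ge3$, and
$\alpha_1^{n_1}\alpha_2^{n_2}\alpha_3^{n_3}\ne1$, then
\begin{equation}\label{baker}
\log|\alpha_1^{n_1}\alpha_2^{n_2}\alpha_3^{n_3}-1|
\ge-C\log Z\prod_{i=1}^3\max(1,\hgt\alpha_i).
\end{equation}
Since $a$ and $\theta$ are multiplicatively independent, their images in the
logarithmic lattice of a suitable group of $S$-units are linearly independent.
Hence
\begin{equation}\label{indep}
\hgt(a^d\theta^n)\ge c|d|,\qquad d,n\in\Z .
\end{equation}

Let us say that a set $B\subset B(y)$ \emph{carries} $y$ if
$\sum_{j\in B}b_j(y)\theta^j=S_0(y)$.

\begin{lemma}\label{lem:far}
There are $c_2\in(0,\frac12)$ and $C_2\ge2$ with the following property. Let
$y\ge1$ and $y'=a^dy$, where $d$ is a positive integer, and put
$\Lambda=C_2\log(d+2)$. Suppose that $B$ carries $y$ and $B'$ carries $y'$. If
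$s\ge1$ and $\Lambda s\le c_2\min(d,h(y))$, then $B$ or $B'$ has an element whose
depth (relative to $y$ or $y'$, respectively) lies in $(s,\Lambda s]$.
\end{lemma}

\begin{proof}
Suppose not, and put $h=h(y)$, $h'=h(y')$. By (\ref{expansion}) with $n=0$,
\[
\kappa y\theta^{-h}=\alpha+O(\theta^{-\Lambda s}),\qquad
\kappa y'\theta^{-h'}=\alpha'+O(\theta^{-\Lambda s}),
\]
where $\alpha$ and $\alpha'$ collect the terms of depth at most $s$. These are
Laurent polynomials in $\theta$ with bounded integer coefficients and exponents
in $[-s,C]$, so their heights are $O(s)$. The left-hand sides have modulus
between $|\kappa|$ and $\theta|\kappa|$. Therefore, if $C_2$ is large, then
$\alpha\alpha'\ne0$ and
\[
a^d\theta^{h-h'}\alpha/\alpha'=1+O(\theta^{-\Lambda s}),\qquad h'-h=O(d).
\]
If this number equals $1$, then $d=O(s)$ by (\ref{indep}), which is impossible
for small $c_2$. Otherwise (\ref{baker}) gives $\Lambda s=O(s\log(d+2))$, which is
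impossible for large $C_2$.
\end{proof}

The next lemma says that nothing is carried across a long common gap.

\begin{lemma}\label{lem:split}
There is $C_3$ with the following property. Let $y\ge1$ and $y'=a^dy\ge1$ have at
most $w$ breaks each, where $d\in\Z$, $|d|\le D$ and $2\le w\le D$. Put
$g=\lceil C_3D\rceil$. If $n\ge g$ and neither $y$ nor $y'$ has a break in
$[n-g,n)$, then $S_n(y')=a^dS_n(y)$.
\end{lemma}

\begin{proof}
Write $a^d=u/u'$ with positive integers $u,u'\le e^{CD}$, and consider the
algebraic integer
\[
z=\theta^{-n}\bigl(uS_n(y)-u'S_n(y')\bigr)\in\Z[\theta].
\]
We have $S_n=S_{n-g}$ for both numbers, and $uy=u'y'$. So (\ref{expansion}) gives
$|z|\le C(u+u')\theta^{-g}$. The other conjugates of $\theta$ lie in the closed
unit disc, so the images of $z$ under the other embeddings are at most
$(u+u')Lw$ in modulus. For large $C_3$ the norm of $z$ is less than $1$ in
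modulus, and hence $z=0$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $\beta\ne0$ be real, $D\ge3$, and let $\ell\ge1$ be an integer. There are at
most $(C_4\log D)^\ell$ integers $d$, $|d|\le D$, for which
\[
a^d\beta=\sum_{j\in J}u_j\theta^j\quad\text{with some }
J\subset\Z,\ \#J\le\ell,\ u_j\in\Z,\ |u_j|\le L .
\]
The constant $C_4$ does not depend on $\beta$.
\end{lemma}

\begin{proof}
For each such $d$ fix a representation, and define $H\in\Z$ by
$1\le|a^d\beta|\theta^{-H}<\theta$. Let $R=\lceil C'\log D\rceil$, with $C'$ large.
Setting $u_j=0$ for $j\notin J$, we have
\[
a^d\beta\theta^{-H}=\omega+\sum_{i=1}^Ru_{H-i}\theta^{-i}+O(\theta^{-R}),
\qquad \omega=\sum_{j\ge H}u_j\theta^{j-H}.
\]
Here $\omega\in\Z[\theta]$ is bounded and its other conjugates are at most $L\ell$ in
modulus, so there are $O(\ell^m)$ possibilities for $\omega$. There are at most
$(2LR+1)^\ell$ possibilities for $(u_{H-1},\dots,u_{H-R})$. If $d\ne d'$ gave the
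same data, we would have
\[
a^{d-d'}\theta^{H'-H}=1+O(\theta^{-R}),\qquad H'-H=O(D).
\]
This number is not $1$, so we would contradict (\ref{baker}) for large $C'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Denote the set in question by $\Ek$, and put $N=\#\Ek$ and $y_k=a^k\xi$. We may
assume that $N\ge w^{C_*}$, with $C_*$ as large as we wish. In particular $K$ is
large, and $h(y_k)\ge cK$ for $k\in\Ek$. Hence there is $c_5>0$ such that
\begin{equation}\label{range}
c_5d\le c_2\min(d,h(y_k))\quad\text{whenever }k,k+d\in\Ek,\ d\ge1.
\end{equation}

\medskip\noindent\textbf{Step 1: the diameter of $\Ek$.}
Let $k,k+d\in\Ek$, $d\ge1$. The two numbers $y_k,y_{k+d}$ have at most $2w$ breaks
together. So Lemma~\ref{lem:far} cannot apply to all of
$s=1,\Lambda,\dots,\Lambda^{2w}$, and $c_5d<\Lambda^{2w+1}$. It follows that
\begin{equation}\label{diam}
\log(d+2)=O(w^2),\qquad \log\Lambda=O(\log w).
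\end{equation}

\medskip\noindent\textbf{Step 2: two dense groups far apart.}
Put $M=\lfloor\sqrt N\rfloor$ and divide the first $M^2$ elements of $\Ek$ into $M$
groups of $M$ consecutive elements. By (\ref{diam}), there is a power of two,
$D$, such that at least $cM/w^2$ groups have diameter in $(D/2,D]$. We have
$D\ge M-1\ge\max(w,3)$ and $\log D=O(w^2)$. Let $G$ and $G'$ be the first and the
last of these groups, and fix $k_0\in G$, $k_0'\in G'$. The convex hulls of the
groups are disjoint, so
\[
d:=k_0'-k_0\ge(cM/w^2-2)D/2\ge DN^{1/3}.
\]

\medskip\noindent\textbf{Step 3: many clusters.}
Let $g=\lceil C_3D\rceil$, $\Gamma=2(w+1)g$ and $s_0=DN^{1/6}$. For large $C_*$ we
have $(w+1)\Gamma\le s_0$. Cut each of the sets $B(y_{k_0})$, $B(y_{k_0'})$ at
every gap longer than $\Gamma$, and call the pieces \emph{clusters}. A cluster
has diameter at most $w\Gamma$. Its \emph{value} is the sum of $b_j\theta^j$ over
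its elements, and we call it \emph{essential} if the value is not zero. The
union of the essential clusters of either number carries that number.

Let $\Lambda=C_2\log(d+2)$, and consider the intervals
$(s_0\Lambda^i,s_0\Lambda^{i+1}]$, $i\ge0$, contained in $(0,c_5d]$. By Steps 1
and~2 there are at least $c\log N/\log w$ of them. By Lemma~\ref{lem:far}, each
contains the depth of an element of an essential cluster of $y_{k_0}$ or of
$y_{k_0'}$. The intervals have length at least $s_0$, so one cluster serves at
most two of them. Therefore one of the two numbers has
\begin{equation}\label{first}
r\ge c\,\frac{\log N}{\log w}
\end{equation}
essential clusters containing an element of depth at most $c_5d$. The rest of
the proof uses only this number and its group, so we may call them $y_{k_0}$
and~$G$. By (\ref{range}), an index of depth at most $c_5d$ is at least
$c_5d\ge s_0$. Thus all $r$ clusters lie in $[\Gamma,\infty)$.

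\medskip\noindent\textbf{Step 4: every cluster spreads.}
Take one of these clusters, with least element $j_-$, greatest element $j_+$
and value $\beta\ne0$. Put $I=[j_--\Gamma/2,\,j_++\Gamma/2]$. The $r$ intervals $I$
are pairwise disjoint, and the breaks of $y_{k_0}$ in $I$ are exactly the
elements of the cluster.

Let $k\in G$. Each of the intervals $[j_--\Gamma/2,j_-)$ and $(j_+,j_++\Gamma/2]$
contains $w+1$ disjoint blocks of $g$ consecutive integers. In each of them we
can therefore find a block free of breaks of $y_k$. Denote these blocks by
$[n_--g,n_-)$ and $[n_+-g,n_+)$. Applying Lemma~\ref{lem:split} at $n_-$ and $n_+$
and subtracting, we get
\[
\sum_{n_-\le j<n_+}b_j(y_k)\theta^j=a^{k-k_0}\beta .
\]
All the indices in this sum belong to $I$, and $\beta$ does not depend on $k$. Put
\begin{equation}\label{second}
\ell=\left\lfloor\frac{\log(M/2)}{\log(C_4\log D)}\right\rfloor
\ge c\,\frac{\log N}{\log w}.
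\end{equation}
By Lemma~\ref{lem:near}, $y_k$ has more than $\ell$ breaks in $I$ for at least
$M/2$ values of $k\in G$. Summing over the $r$ intervals, we obtain
\[
Mw\ge\sum_{k\in G}\#B(y_k)\ge\tfrac12Mr\ell .
\]
By (\ref{first}) and (\ref{second}), $w\ge c(\log N/\log w)^2$, as required.
\end{proof}

By (\ref{fourier}) and (\ref{breaks}), we have
$|\wh\mu(t)|\le C\exp(-c\,\#B(\Delta|t|))$ for $\Delta|t|\ge1$. Since
$\sum_w\exp(C\sqrt w\log w-c\e w)<\infty$, Proposition~\ref{prop:count} yields
\[
\sum_{K\le k\le2K}|\wh\mu(a^kt)|^\e\le C(\e),\qquad K\ge1,\quad \Delta|t|\ge1 .
\]
The condition $\Delta|t|\ge1$ is achieved by discarding boundedly many initial
terms of the progression. Summation over dyadic $K$ proves
Theorem~\ref{thm:sum}~(ii).

For Salem numbers we still have to bound the number of dyadic ranges which
contribute. Here a rate of $\log^*$ type is just enough. Such a rate appears in
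the appendix to \cite{MS}; we include a short proof of the form we need.

\begin{lemma}\label{lem:star}
If $\theta$ is a Salem number, then $E(y)\ge c\log^*h(y)-C$.
\end{lemma}

\begin{proof}
Choose an embedding $\sigma$ with $|\sigma(\theta)|=1$. Let $s$ be an integer
exceeding a large constant, put $n=h(y)-s$ and $T=\lceil\theta^{2s}\rceil$, and
suppose that $n\ge T+m$. By Lemma~\ref{lem:exp}, $\lambda_n$ is a non-zero algebraic
integer of modulus $O(\theta^s)$ whose other conjugates are bounded. Taking the
norm, we get $|\sigma(\lambda_n)|\ge c\theta^{-s}$. We claim that
\[
\sum_{n-T-m\le l<n}\de_l^2\ge c .
\]
This is clear if there is a break in $[n-T,n)$. If there is none, then
$\lambda_j=\theta^{n-j}\lambda_n$ for $n-T\le j\le n$, so
$|\sigma(\lambda_j)|\ge c\theta^{-s}$ for all these $j$. The claim now follows by
squaring (\ref{conj}) and summing. Thus every step $s\mapsto s+T+m$ which does not
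go beyond $h(y)$ contributes at least $c$ to $E(y)$. Starting from a constant, we
can make at least $c\log^*h(y)-C$ such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}~(i) for Salem numbers]
Let $\xi\ge1$, $w\ge2$, and
\[
\Ek_w=\{k\ge1:\ E(a^k\xi)\le w\}.
\]
For $k\in\Ek_w$, the number $a^k\xi$ has at most $w'=O(w)$ breaks, and
$\log^*k=O(w)$ by Lemma~\ref{lem:star}. Suppose that $\Ek_w$ meets $n$ of the
intervals $[2^i,2^{i+1})$. Then it contains a sequence $k_1<k_2<\dots$ of length at
least $n/2$ with $k_{i+1}\ge2k_i$. Apply Lemma~\ref{lem:far} with $y=a^{k_i}\xi$ and
$d=k_{i+1}-k_i\ge k_i$. As in Step~1, for $k_i$ larger than a constant we get
\[
ck_i<\bigl(C_2\log(k_{i+1}+2)\bigr)^{2w'+1}.
\]
In terms of $\tau_i=\sqrt{\log k_i}$ this gives $\tau_i^2\le C_6w\log\tau_{i+1}$, with
$C_6$ large. There are $O(w^2)$ indices with $\tau_i<C_6w$. For the others
$\tau_{i+1}\ge e^{\tau_i}$, so there are $O(w)$ of them, because $\log^*k_i=O(w)$.
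Hence $n=O(w^2)$, and Proposition~\ref{prop:count} gives
\[
\#\Ek_w\le\exp\bigl(C\sqrt w\,\log w\bigr)
\]
uniformly in $\xi$. In view of (\ref{fourier}), summation over $w$ completes the
proof.
\end{proof}

\section{Proofs of other results}\label{sec4}

\subsection{Proof of Theorem~\ref{thm:max}}
Let $\nu$ be Lebesgue measure on $[0,1]$. We have $\wh\mu(t)-\wh\nu(t)=O(|t|)$
and $\wh\nu(t)=O(1/|t|)$. So Theorem~\ref{thm:sum}~(i) implies
\begin{equation}\label{calderon}
\sup_{t\in\R}\ \sum_{k\in\Z}|\wh\mu(a^kt)-\wh\nu(a^kt)|<\infty,
\end{equation}
and the same holds for the sum of squares. By Plancherel's theorem, the
operator
\[
Gf=\Bigl(\sum_{k\in\Z}|A_{a^k}f-H_{a^k}f|^2\Bigr)^{1/2}
\]
is bounded on $L^2$. We now argue as in \cite{DR}. Since
$M_af\le Gf+\sup_r|H_rf|$, the Hardy--Littlewood theorem gives the bound on
$L^2$, and interpolation with $L^\infty$ gives it for $p\ge2$. For $f\in L^2$ we
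have $Gf<\infty$ a.e., so $A_{a^{-k}}f-H_{a^{-k}}f\to0$ a.e., while
$H_{a^{-k}}f\to f$ a.e.\ by Lebesgue's theorem. As $\mu$ has compact support, the
conclusion extends to $L^2_{\rm loc}$. \qed

\subsection{Proof of Theorem~\ref{thm:iff}}
We have just seen that (a) implies (b). If (a) holds, then (\ref{calderon}) and
the spectral theorem for the flow give
\[
\sum_{k\ge0}\Bigl\|\int f\circ T_{a^ky}\,d(\mu-\nu)(y)\Bigr\|_2^2\le C\|f\|_2^2 .
\]
So (c) follows from Birkhoff's theorem.

Now let $\theta\ne2$ be Pisot. By Erd\H os's argument \cite{Er},
\[
|\wh{\mu_\theta}(\theta^n/2)|\ge\prod_{j\in\Z}|\cos\pi\theta^j|=:2\eta>0,
\qquad n\ge0 .
\]
There is $t>0$ such that $|\wh{\mu_\theta}(a^kt)|>\eta$ for infinitely many
$k\ge0$. If $\log a/\log\theta\in\Q$, we take $t=\frac12$. Otherwise we use a
category argument, as in \cite{NPS}. For each $K$, the set of $t>0$ satisfying
the inequality for some $k\ge K$ is open. It is dense, since it contains all
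$\theta^na^{-k}/2$ with $n\ge0$, $k\ge K$. We take $t$ in the intersection of these
sets.

The lower semicontinuous function $\sum_k|(\wh\mu-\wh\nu)(a^k\,\cdot\,)|^2$ is
infinite at $t$. Hence it is not essentially bounded, and (b) fails. Statement
(c) fails for the flow $T_sx=x+st$ on $\R/\Z$ and $f(x)=e^{2\pi ix}$. \qed

\subsection{Proof of Theorem~\ref{thm:disc}}
A Pisot number with a rational positive power is an integer, so one of the two
parts of Theorem~\ref{thm:sum} applies. For integers $u,r\ge1$ and an interval of
integers $I\subset[1,2^r]$, put $W_I(u,x)=\sum_{k\in I}e^{2\pi iua^kx}$. Then
\[
\int|W_I(u,x)|^2\,d\mu(x)\le\#I+2\sum_{1\le d<\#I}\ \sum_{k=1}^{2^r}
\bigl|\wh\mu\bigl(a^ku(a^d-1)\bigr)\bigr|\le Cr\,\#I,
\]
uniformly in $u$. The rest is the standard Rademacher--Menshov argument. Each
interval $[1,N]$, $N\le2^r$, is a disjoint union of at most $r+1$ dyadic
intervals, so by the Cauchy--Schwarz inequality
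\[
\int\max_{N\le2^r}|W_{[1,N]}(u,x)|^2\,d\mu(x)\le Cr^32^r .
\]
For $N\le2^r$ the Erd\H os--Tur\'an inequality gives
\[
N\Disc_N(x)\le C\Bigl(1+\sum_{u=1}^{2^r}\frac{|W_{[1,N]}(u,x)|}{u}\Bigr).
\]
Thus $\max_{N\le2^r}N\Disc_N$ has norm $O(r^{5/2}2^{r/2})$ in $L^2(\mu)$, and it
exceeds $r^42^{r/2}$ on a set of measure $O(r^{-3})$. It remains to apply the
Borel--Cantelli lemma. \qed

\section{Concluding remarks}

\noindent\textbf{1.} For Salem and Pisot numbers all our constants are
effective. For the other algebraic $\theta$ they are not, because of
Theorem~\ref{thm:ev}. On the other hand, Section~\ref{sec2} does not use the
rationality of $a$, so for those $\theta$ Theorem~\ref{thm:max} holds with any
real $a>1$. For Salem numbers it extends to every $a>1$ having a rational positive
power, by splitting the exponents into residue classes.

\medskip\noindent\textbf{2.} Since (\ref{calderon}) involves first powers, it
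also controls singular integrals. Under the assumptions of
Theorem~\ref{thm:max}, the operators
\[
f\mapsto\sum_{|k|\le N}\int\bigl(f(x+a^ky)-f(x-a^ky)\bigr)\,d\mu(y)
\]
are bounded on $L^2(\R)$ uniformly in $N$. They may be viewed as truncated
Hilbert transforms carried by the dilates of a self-similar set.

\medskip\noindent\textbf{3.} For Pisot $\theta$, the failure of the square
function estimate does not decide whether $M_a$ is bounded on $L^2$. Our
arguments do not settle this question, nor do they treat $p<2$ or
transcendental~$\theta$.

\begin{thebibliography}{99}

\bibitem{ARW} A.~Algom, F.~Rodriguez Hertz and Z.~Wang, \emph{Pointwise normality
and Fourier decay for self-conformal measures}, Adv. Math. \textbf{393} (2021).

\bibitem{BKPW} B.~B\'ar\'any, A.~K\"aenm\"aki, A.~Py\"or\"al\"a and M.~Wu,
\emph{Scaling limits of self-conformal measures}, arXiv:2308.11399.

\bibitem{BIK} F.~Brokering Pinilla, A.~Iosevich and B.~Krause, \emph{Pointwise
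convergence of ergodic averages along integer Cantor sets}, arXiv:2607.16064.

\bibitem{BS} A.~Bufetov and B.~Solomyak, \emph{On the modulus of continuity for
spectral measures in substitution dynamics}, Adv. Math. \textbf{260} (2014),
84--129.

\bibitem{Ca} J.~W.~S.~Cassels, \emph{On a problem of Steinhaus about normal
numbers}, Colloq. Math. \textbf{7} (1959), 95--101.

\bibitem{DR} J.~Duoandikoetxea and J.~L.~Rubio de Francia, \emph{Maximal and
singular integral operators via Fourier transform estimates}, Invent. Math.
\textbf{84} (1986), 541--561.

\bibitem{Er} P.~Erd\H os, \emph{On a family of symmetric Bernoulli convolutions},
Amer. J. Math. \textbf{61} (1939), 974--976.

\bibitem{Ev} J.-H.~Evertse, \emph{On sums of $S$-units and linear recurrences},
Compositio Math. \textbf{53} (1984), 225--244.

\bibitem{HS} M.~Hochman and P.~Shmerkin, \emph{Equidistribution from fractal
measures}, Invent. Math. \textbf{202} (2015), 427--479.

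\bibitem{Ke} R.~Kershner, \emph{On singular Fourier--Stieltjes transforms}, Amer.
J. Math. \textbf{58} (1936), 450--452.

\bibitem{La} I.~\L aba, \emph{Maximal operators and decoupling for $\Lambda(p)$
Cantor measures}, arXiv:1808.05657.

\bibitem{LP} I.~\L aba and M.~Pramanik, \emph{Maximal operators and
differentiation theorems for sparse sets}, Duke Math. J. \textbf{158} (2011),
347--411.

\bibitem{MS} J.~Marshall-Maldonado and B.~Solomyak, \emph{Quantitative weak mixing
for typical Salem substitution suspension flows}, arXiv:2601.15035.

\bibitem{Ma} E.~M.~Matveev, \emph{An explicit lower bound for a homogeneous
rational linear form in the logarithms of algebraic numbers. II}, Izv. Math.
\textbf{64} (2000), 1217--1269.

\bibitem{NPS} F.~Nazarov, Y.~Peres and P.~Shmerkin, \emph{Convolutions of Cantor
measures without resonance}, Israel J. Math. \textbf{187} (2012), 93--116.

\bibitem{Ng} K.~D.~Nguyen, \emph{Algebraic numbers and Fourier analysis: Salem's
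third problem}, arXiv:2604.18875.

\bibitem{Sa} R.~Salem, \emph{Algebraic Numbers and Fourier Analysis}, Heath,
Boston, 1963.

\bibitem{Sc} W.~M.~Schmidt, \emph{On normal numbers}, Pacific J. Math.
\textbf{10} (1960), 661--672.

\bibitem{SeS} H.~G.~Senge and E.~G.~Straus, \emph{PV-numbers and sets of
multiplicity}, Period. Math. Hungar. \textbf{3} (1973), 93--100.

\bibitem{SS} N.~Sidorov and B.~Solomyak, \emph{Spectra of Bernoulli convolutions
as multipliers in $L^p$ on the circle}, Duke Math. J. \textbf{120} (2003),
353--370.

\bibitem{St} C.~L.~Stewart, \emph{On the representation of an integer in two
different bases}, J. Reine Angew. Math. \textbf{319} (1980), 63--72.

\end{thebibliography}

\end{document}
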